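\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmW}{Theorem \ref{thm:W}}
\newtheorem*{thmL}{Theorem \ref{thm:L}}
\newtheorem*{thmS}{Theorem \ref{thm:S}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Skeleta of open books in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the binding of any open book supporting a closed contact
$(2n+1)$-manifold. We show that the complement of a small compact set is
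contactomorphic to $B\times\rr^2$. For Weinstein pages and arbitrary monodromy,
this set can be taken to be a finite complex of dimension at most $n+1$. For
arbitrary pages, of homotopical dimension $k$, it can be taken to have Hausdorff
dimension at most $\max(k,n)+1$. This bound is optimal whenever $k\ge n$ or the
page has nonzero symplectic homology. The case $n=1$ of the existence statement
is due to Gay and Licata.
\end{abstract}

\maketitle

\section{Introduction}

The binding of an open book has a standard contact neighborhood, but the
neighborhood theorem does not say how much of the manifold such a neighborhood
can fill. In dimension three, Gay and Licata \cite[Theorem 1.1]{GL} showed that
it can fill almost everything: after an isotopy of the contact structure,
deleting the binding and a certain $2$-complex leaves one copy of
$((0,\infty)\times S^1\times S^1,\ker(dz+x\,dy))$ for each binding component.
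Here we extend their theorem to all supporting open books in all dimensions, and
we study how small the deleted set can be.

Let $(M,\xi)$ be a closed connected contact manifold of dimension $2n+1\ge3$,
supported by an open book $(B,\pi)$ with compact page $\Sigma$. Let $\beta$ be a
contact form for the induced contact structure on $B=\partial\Sigma$. We always
equip $B\times\rr^2$ with the contact structure $\ker(\beta+r^2d\theta)$, where
$(r,\theta)$ are polar coordinates.

\begin{defn}
A \emph{chart} for $(B,\pi)$ is a contact embedding $\Psi:B\times\rr^2\to M$ such
that $\Psi(b,0)=b$, and $\pi\circ\Psi=\theta$ for small $r>0$. The compact set
$M\setminus\Psi(B\times\rr^2)$ is called a \emph{skeleton}.
\end{defn}

\begin{thm}\label{thm:W}
Suppose that the page is Liouville homotopic to a Weinstein domain whose handles
have index at most $\ell\le n$. Then, whatever the monodromy, there is a skeleton
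which is a finite CW complex of dimension at most $\ell+1$. Its open cells are
smooth submanifolds of $M$, and it has one $i$-cell and one $(i+1)$-cell for each
$i$-handle.
\end{thm}

Setting $x=1/r^2$ identifies the complement of the skeleton and the binding with
$((0,\infty)\times B\times S^1,\ker(d\theta+x\beta))$. When $n=1$ every page
satisfies the hypothesis, and we recover the theorem of Gay and Licata.

Their proof joins a Weinstein structure on the page to its pullback under the
monodromy by a Weinstein homotopy, which they build one Dehn twist at a time. In
higher dimensions it is not known whether such a homotopy exists; see
\cite[Remark 1.1.6]{BHH} and \cite[Remark 2.23]{AEN}. We avoid this question by
shrinking one of the two structures with the Liouville flow of the other. This
takes infinite time, but it fits into a finite interval of pages, and the only
singularities it creates lie inside the skeleton.

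A general page is only a Liouville domain, so it need not have any Weinstein
handle decomposition. We use the following topological substitute for $\ell$.

\begin{defn}
Let $c$ be the largest integer for which the pair $(\Sigma,B)$ is $c$-connected.
The \emph{homotopical dimension} of the page is $k=2n-1-c$.
\end{defn}

Thus $0\le k\le 2n-1$. We have $k\le j$ if $\Sigma$ has a smooth handle
decomposition with indices at most $j$, and $k\ge j$ if $H^j(\Sigma;\zz/2)\ne0$.

\begin{thm}\label{thm:L}
Every supporting open book has a skeleton of Hausdorff dimension at most
$\max(k,n)+1$.
\end{thm}

Both terms in the maximum are needed, the first for topological reasons and the
second for symplectic ones. Write $\Hm^d$ for $d$-dimensional Hausdorff measure
and $SH$ for symplectic homology with $\zz/2$ coefficients.

\begin{thm}\label{thm:S}
Every skeleton $K$ satisfies $\Hm^{k+1}(K)>0$. If $SH(\Sigma)\ne0$, then every
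skeleton also satisfies $\Hm^{n+1}(K)>0$.
\end{thm}

\begin{cor}
If $k\ge n$ or $SH(\Sigma)\neq0$, then the least Hausdorff dimension of a skeleton
is exactly $\max(k,n)+1$. If the page has a Weinstein structure with indices at
most $k$, then it is exactly $k+1$.
\end{cor}

For example, the least dimension is $n+1$ if the page is the disc cotangent
bundle of a closed manifold. It is $2n$ if the page has disconnected boundary, as
in \cite{MNW}. It is $1$ for the standard ball, but $n+1$ for McLean's Weinstein
structures with $SH\ne0$ on the same ball, which exist for $n\ge4$ \cite{Mc}.

Two questions are not settled here. For a page which is not Weinstein, our
skeleton is only a compact set, and we do not know whether a finite complex is
possible. In the cases not covered by the corollary, we know only that the
infimum of the dimensions lies between $k+1$ and $n+1$.

The sequels \cite{LM,BGL} to \cite{GL} remain in dimension three. From \cite{GL}
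we take the idea of spreading a standard neighborhood by the Liouville flows of
the pages. This step, carried out in Section~\ref{sec:charts}, is elementary. For
trivial monodromy it gives the familiar copy of $B\times\rr^2$ in the boundary of
$\Sigma\times D^2$, and its symplectic counterpart is Biran's decomposition
\cite{Bi}. The new content lies in the control on the skeleton.
Section~\ref{sec:W} proves Theorem~\ref{thm:W}. Section~\ref{sec:L} proves
Theorem~\ref{thm:L} by a contact version of Stallings' engulfing \cite{St}, using
the convex hypersurface theory of \cite{BCHH}. Compression onto isotropic
complexes is used similarly in \cite{CM}, and an infinite iteration of an
$h$-principle is applied to Liouville manifolds in \cite{EOY}.
Section~\ref{sec:S} proves Theorem~\ref{thm:S} by displacing the core of one page
from the cores of all pages, a condition which Hedicke and Shelukhin \cite{HS}
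have related to orderability.

\section{Background and notation}

Contact structures are cooriented, $R_\alpha$ is the Reeb field of $\alpha$, and
$S^1=\rr/2\pi\zz$. The fibration $\pi:M\setminus B\to S^1$ of an open book is the
angular coordinate on some neighborhood $B\times D^2$ of $B$. The open book
\emph{supports} $\xi$ if $\xi$ has a contact form $\alpha$ such that
$d\pi(R_\alpha)>0$ and $\beta=\alpha|_B$ is a contact form orienting $B$ as the
boundary of the pages. Here the pages are oriented by their symplectic form
$d\alpha$. Changing $\beta$ only rescales the coordinate $r$ on $B\times\rr^2$.

Removing a thin collar from $\Sigma$ leaves a Liouville domain. We write
$(\hS,\lambda)$ for its completion, $Z$ for the Liouville field and $\Phi^s$ for
the flow of $Z$. The \emph{core} $L$ is the compact set of points whose forward
orbits do not escape to infinity. Its complement is $(\rr_s\times B,e^s\beta)$.

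We call a vector field $X$ \emph{gradient-like} if it has finitely many zeros,
all hyperbolic, and there is a function $F$ with $dF(X)>0$ away from the zeros.
This \emph{Lyapunov function} is required to be proper, bounded below and
constant on the boundary. The \emph{index} of a zero $p$ is the dimension of its
stable manifold $W^s(p)$. The field is \emph{Morse--Smale} if in addition all
stable and unstable manifolds meet transversely.

On a Weinstein domain the Liouville field is gradient-like. Any isotropic isotopy
of attaching spheres is realized by a Weinstein homotopy \cite[Chapter 12]{CE},
so by general position the field can be made Morse--Smale without changing the
indices. Moreover, Liouville homotopic domains have completions which can be
identified so that the Liouville forms differ by the differential of a compactly
supported function \cite[Lemma 2.2]{Se}. The hypothesis of Theorem~\ref{thm:W}
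therefore gives the following.
\begin{equation}\label{eq:W}
\parbox{0.82\textwidth}{For some compactly supported function $w$, the Liouville
field of $\lambda+dw$ is Morse--Smale, with one zero of index $i$ for each
$i$-handle.}
\end{equation}

We will use four further results from the literature.

\begin{thm}[Abbondandolo--Majer {\cite[Theorem 1]{AM}}]\label{thm:AM}
The stable manifolds of a Morse--Smale gradient-like vector field on a closed
manifold are the open cells of a CW decomposition.
\end{thm}

A \emph{formal isotropic immersion} of $D$ into a contact manifold is a map
covered by a fiberwise injective homomorphism $TD\to\xi$ with isotropic image.

\begin{thm}[Gromov; see {\cite[Section 7.2]{CE}}]\label{thm:Gr}
Let $D$ be compact with $\dim D<n$, and keep all homotopies fixed near
$\partial D$. A formal isotropic immersion of $D$ into a contact
$(2n+1)$-manifold which is genuine near $\partial D$ is homotopic to an isotropic
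immersion. Formally homotopic isotropic immersions are homotopic through
isotropic immersions.
\end{thm}

\begin{thm}[Breen--Christian--Honda--Huang \cite{BCHH}]\label{thm:HH}
Every closed hypersurface in a contact manifold can be $C^0$-approximated by a
Weinstein convex one. Every compact contact manifold with Weinstein convex
boundary carries a gradient-like contact vector field pointing outward along the
boundary.
\end{thm}

These are Theorem 1.4 and Corollary 1.10 of \cite{BCHH}; see also
\cite[Theorem 1.2.4(1) and Section 1.4]{BHH}. The second is phrased there as the
existence of a Weinstein partial open book. Such a structure is a contact handle
decomposition: the $i$-handles of the full page give contact $i$-handles, and
those of the partial page give contact $(2n+1-i)$-handles. For this dictionary,
and for the vector field of a contact handle decomposition, see \cite{HH,Sa}. We
use nothing else about Weinstein convexity.

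\begin{thm}[Kang \cite{Ka}, Oancea \cite{Oa}]\label{thm:SH}
A Liouville domain which can be displaced from itself by a compactly supported
Hamiltonian isotopy of its completion has $SH=0$. The symplectic homology of a
product is the tensor product of those of the factors.
\end{thm}

Since $SH(T^*S^1)\ne0$, and a Liouville domain can be shrunk into any
neighborhood of its core, it follows that $SH(\Sigma)=0$ whenever the core of
$\hS\times T^*S^1$ is displaceable.

\section{Charts around the binding}\label{sec:charts}

We first fix coordinates near $B$. The use of characteristic foliations for this
purpose is due to Giroux; compare \cite[Proposition 2]{DGZ}.

\begin{lem}\label{lem:germ}
There is a unique germ along $B\times\{0\}$ of a contact embedding
$\Psi:B\times\rr^2\to M$ with $\Psi(b,0)=b$ and $\pi\circ\Psi=\theta$.
\end{lem}

\begin{proof}
Let $(u,v)$ be Cartesian coordinates on the second factor of $B\times D^2$.
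Define $X_u,X_v\in\xi$ by $\iota_{X_u}d\alpha=du$ and $\iota_{X_v}d\alpha=dv$ on
$\xi$. Since $B$ is a contact submanifold, $q=d\alpha(X_u,X_v)$ is nonzero near
$B$. The fields $E_1=X_v/q$ and $E_2=-X_u/q$ project to $\partial_u$ and
$\partial_v$. Send $(b,u_0,v_0)$ to the image of $b$ under the time-one flow of
$u_0E_1+v_0E_2$. This gives new tubular coordinates $(b,\rho,\theta)$, in which
$\pi=\theta$ and $\partial_\rho=\cos\theta\,E_1+\sin\theta\,E_2$.

On each page, $\alpha(\partial_\rho)=0$ and $\iota_{\partial_\rho}d\alpha$
vanishes on $\ker\alpha$. Hence $\alpha$ restricts to $\kappa\beta$ on each page,
where $\kappa=\alpha(R_\beta)$ is smooth and positive. The smooth form
$\alpha/\kappa-\beta$ vanishes on $TB$ and on $\rho\partial_\rho$, so it equals
$G\rho^2d\theta$ for a smooth function $G$. The contact condition and our
orientation conventions give $G>0$ along $B$. Now put $r=\rho\sqrt G$.

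A contact germ which fixes $B$ and preserves $\theta$ preserves the
characteristic foliations of the pages, and hence each ray. It must then preserve
the slope $r^2$ of $\xi$, so it is the identity.
\end{proof}

From now on $(b,r,\theta)$ denote these coordinates near $B$. The next lemma
extends them. It allows a fibration which is defined only on an open subset.

\begin{lem}\label{lem:sweep}
Let $O\subset M\setminus B$ be an open set containing a punctured neighborhood of
$B$. Let $\alpha'$ be a contact form for $\xi$ on $O$, and let $\pi':O\to S^1$ be
a smooth map with $0<d\pi'(R_{\alpha'})\le C$ for a constant $C$. Suppose that
near $B$
\[
\pi'=\theta\quad\text{and}\quad\alpha'=a\,(\beta/r^2+d\theta)
\]
for a constant $a>0$. Let $V$ be the Liouville field of $\alpha'$ on the fibers
of $\pi'$, and suppose that the orbits of $V$ through points near $B$ exist for
all negative time. Then the union of $B$ with these orbits is the image of a
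chart $\Psi$, and $\pi'\circ\Psi=\theta$ for all $r>0$.
\end{lem}

\begin{proof}
The forms $\iota_Vd\alpha'$ and $\alpha'$ agree on the fibers, and
$\alpha'(V)=0$. Evaluating on the Reeb field gives
\begin{equation}\label{eq:V}
\mathcal L_V\alpha'=\iota_Vd\alpha'=\alpha'-f\,d\pi',
\qquad f=1/d\pi'(R_{\alpha'})\ge 1/C.
\end{equation}
Near $B$ we have $V=-\frac r2\partial_r=\partial_s$, where $s=\log(a/r^2)$. Each
of the orbits in question thus crosses a small hypersurface $\{r=\epsilon\}$
exactly once. The flow identifies their union with $\rr_s\times B\times S^1$ in
such a way that $V=\partial_s$ and $\pi'=\theta$. Solving \eqref{eq:V} gives
\[
\alpha'=e^s(\beta+g\,d\theta),\qquad \partial_sg=-e^{-s}f,
\]
with $g=ae^{-s}=r^2$ for large $s$. Since $f\ge1/C$, the function $g$ maps each
orbit diffeomorphically onto $(0,\infty)$. So $r=\sqrt g$ extends the given
coordinates to all of $B\times\rr^2$.
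\end{proof}

We also need the usual description of $M\setminus B$ as a mapping torus, with the
freedom to make the return time long.

\begin{lem}\label{lem:model}
There are a compactly supported diffeomorphism $\phi$ of $\hS$ and a compactly
supported function $h$, with $\phi^*\lambda=\lambda+dh$, such that for every
$a\ge1$ the manifold $(M\setminus B,\xi)$ is contactomorphic to
\[
M_a=\big(\hS\times\rr,\ \ker(\lambda+dt)\big)\big/
\,(x,t+2\pi a+h(x))\sim(\phi(x),t).
\]
Near $B$ the contactomorphism is given by $s=\log(a/r^2)$, $t=a\theta$. The same
holds with $\lambda+dw$ in place of $\lambda$, for any compactly supported $w$.
\end{lem}

\begin{proof}
Near $B$ we have $\alpha=\kappa(\beta+r^2d\theta)$, and the pages being
symplectic means that $\partial_r\kappa<0$ for $r>0$. Replace $\kappa$ by
$\chi/r^2+(1-\chi)\kappa$, where $\chi(r)$ is nonincreasing, equals $1$ near $0$,
and is supported where $1/r^2>\kappa$. The inequality persists. We obtain a
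contact form $\alpha_1$ on $M\setminus B$ which equals $\beta/r^2+d\theta$ near
$B$ and whose Reeb field is positively transverse to the pages. The page
$(\pi^{-1}(0),\alpha_1)$ is $(\hS,\lambda)$. Let $\phi$ be the Reeb return map
and $2\pi+h$ the return time. Then $\phi^*\lambda=\lambda+dh$.

The contact form $\alpha_a=\alpha_1+(a-1)d\pi$ has the same Reeb orbits, with
return time $2\pi a+h$. Its Reeb flow identifies $(M\setminus B,\ker\alpha_a)$
with $M_a$. Let $V$ and $f$ be as in \eqref{eq:V} for the pair $(\alpha_1,\pi)$,
and put $Y_a=V/(f+a-1)$. Then
\[
\partial_a\alpha_a+\mathcal L_{Y_a}\alpha_a=\alpha_a/(f+a-1).
\]
Near $B$ we have $Y_a=-\frac r{2a}\partial_r$. So $Y_a$ integrates to an isotopy
which carries $\xi$ to $\ker\alpha_a$ and is given near $B$ by
$r\mapsto r/\sqrt a$. This proves the first two claims. For the last, replace
$(\lambda,t,h)$ by $(\lambda+dw,\,t-w,\,h+w\circ\phi-w)$.
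\end{proof}

\begin{cor}\label{cor:exists}
Every supporting open book has a chart.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:sweep} to $\alpha_1$ and $\pi$ on $O=M\setminus B$. Backward
orbits stay in a compact subset of $O$, so they exist for all time.
\end{proof}

\section{Weinstein pages}\label{sec:W}

The skeleton in Corollary~\ref{cor:exists} is the union of the cores of the
pages, and these may be complicated even if one page is Weinstein. In this
section we choose new pages whose cores we can control. Recall the statement.

\begin{thmW}
If the page is Liouville homotopic to a Weinstein domain, then some skeleton is a
finite CW complex with smooth open cells, having one $i$-cell and one
$(i+1)$-cell for each $i$-handle.
\end{thmW}

\begin{proof}
By \eqref{eq:W} and Lemma~\ref{lem:model} we may assume that $Z$ itself is
Morse--Smale, with Lyapunov function $F$. Its core $L$ is the union of its stable
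manifolds. The form $\lambda+dh=\phi^*\lambda$ has Liouville field $Z'=\phi^*Z$
and core $\phi^{-1}(L)$.

\textbf{Step 1: a path of Liouville forms.}
We define $\lambda_\theta=\lambda+dh_\theta$ for $\theta\in[0,2\pi]$, and we
write $L_\theta$ for its core. For $\theta\in[2,2\pi]$ put $h_\theta=h$.

Hamiltonian vector fields span every tangent space. By Sard's theorem there is
therefore a compactly supported Hamiltonian isotopy $\psi_\theta$,
$\theta\in[1,2]$, constant near both ends and with $\psi_2=\mathrm{id}$, such that
\begin{equation}\label{eq:trans}
\psi_1(W^s_{Z'}(q))\ \text{is transverse to}\ W^u_Z(p)
\end{equation}
for all zeros $p$ of $Z$ and $q$ of $Z'$. For $\theta\in[1,2]$ define the
compactly supported function $h_\theta$ by
$\lambda+dh_\theta=(\psi_\theta)_*(\lambda+dh)$.

Choose a smooth function $\rho:[0,2\pi]\to[0,1]$ which vanishes near $[1,2]$ and
equals $1$ on $[0,\frac12]\cup[3,2\pi]$. Put $h_0=0$, and for $0<\theta\le1$ put
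\[
\sigma(\theta)=\int_\theta^1\frac{\rho(u)}{\sin u}\,du,\qquad
h_\theta=e^{-\sigma(\theta)}\,h_1\circ\Phi^{\sigma(\theta)}.
\]
For these $\theta$ we have $\lambda_\theta=e^{-\sigma}(\Phi^{\sigma})^*\lambda_1$,
and so $L_\theta=\Phi^{-\sigma(\theta)}(L_1)$.

The family $h_\theta$ is smooth for $\theta>0$. Near $\theta=0$ the function
$e^{-\sigma}$ is a constant multiple of $\tan(\theta/2)$, and
\[
\partial_\theta h_\theta=(e^{-\sigma})'\cdot\big(h_1-dh_1(Z)\big)\circ\Phi^{\sigma},
\qquad
\operatorname{supp}h_\theta=\Phi^{-\sigma}(\operatorname{supp}h_1).
\]
Thus the family has the following two properties.
\begin{enumerate}
\item The derivative $\partial_\theta h_\theta$ is bounded on
$\hS\times(0,2\pi]$, and $h_\theta\to0$ uniformly as $\theta\to0$.
\item The supports of the $h_\theta$ lie in a fixed compact set, and they lie in
any given neighborhood of $L$ once $\theta$ is small.
\end{enumerate}

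\textbf{Step 2: the chart.}
Choose $a\ge1+\sup|\partial_\theta h_\theta|$ and identify $M\setminus B$ with
$M_a$. Let $\hS_\phi=\hS\times[0,2\pi]/(x,2\pi)\sim(\phi(x),0)$, and define
\[
\Xi:\hS_\phi\to M_a,\qquad \Xi(x,\theta)=[x,\ a\theta+h_\theta(x)].
\]
By (1), the second coordinate is continuous and increases in $\theta$ at rate at
least $1$, from $0$ to $2\pi a+h(x)$. Hence $\Xi$ is a homeomorphism, and it is a
diffeomorphism for $0<\theta<2\pi$. In the product coordinates of $\hS_\phi$
around $\theta=0$, we have $\Xi(x,\theta)=[x,a\theta]$ for small $\theta\le0$. By
(2), this formula holds on a full neighborhood of every point $(x,0)$ with
$x\notin L$. So $\Xi$ is a diffeomorphism away from $L\times\{0\}$, and it embeds
every page smoothly.

Apply Lemma~\ref{lem:sweep} with
\[
O=M_a\setminus\Xi(L\times\{0\}),\qquad \alpha'=\lambda+dt,\qquad
\pi'=\theta\circ\Xi^{-1}.
\]
The Reeb field is $\partial_t$, and
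$d\pi'(\partial_t)=1/(a+\partial_\theta h_\theta)\in(0,1]$. The conditions near
$B$ hold by (2) and Lemma~\ref{lem:model}. On the page with parameter $\theta$,
the form $\alpha'$ restricts to $\lambda_\theta$. The Liouville orbits through
the end of that page are complete and fill $\hS\setminus L_\theta$; in particular
they stay in $O$. We obtain a chart with skeleton $\Xi(K')$, where
\[
K'=\bigcup_\theta L_\theta\times\{\theta\}\subset\hS_\phi .
\]

\textbf{Step 3: the cells.}
Let $v_\theta$ generate $\psi_\theta$, with $v_\theta=0$ for $\theta\notin[1,2]$.
Let $Z^\theta$ be $\rho(\theta)Z$ for $\theta\le2$ and $\rho(\theta)Z'$ for
$\theta\ge2$. Since $Z'=\phi^*Z$, the vector field
\[
Y=\sin\theta\,(\partial_\theta+v_\theta)+Z^\theta
\]
is smooth on $\hS_\phi$. Its zeros are the points $(p,0)$ with $Z(p)=0$, of index
$\ind p$, and the points $(q,\pi)$ with $Z'(q)=0$, of index $\ind q+1$. All are
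hyperbolic.

Let $F_\theta$ equal $F$ for $\theta\le1$ and $F\circ\phi$ for $\theta\ge2$, with
a smooth convex interpolation in between. The derivative of the proper function
$F_\theta-C\cos\theta$ along $Y$ is
\[
dF_\theta(Z^\theta)+C\sin^2\theta+\sin\theta\,(\partial_\theta+v_\theta)F_\theta .
\]
The last term has compact support in $\{1\le\theta\le2\}$. So for large $C$ this
is a Lyapunov function for $Y$.

The stable manifold of $(p,0)$ is $W^s_Z(p)\times\{0\}$. That of $(q,\pi)$ lies
over $0<\theta<2\pi$. It meets the page with parameter $\theta$ in
\[
\Phi^{-\sigma(\theta)}\psi_1(W^s_{Z'}(q)),\qquad
\psi_\theta(W^s_{Z'}(q)),\qquad W^s_{Z'}(q)
\]
for $\theta$ in $(0,1]$, $[1,2]$ and $[2,2\pi)$ respectively. Hence $K'$ is the
union of the stable manifolds of $Y$.

The field $Y$ is Morse--Smale. Indeed, transversality along orbits inside the
pages $\theta=0$ and $\theta=\pi$ follows from the same property of $Z$ and $Z'$.
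Every other connecting orbit crosses either $\theta=1$, where transversality is
\eqref{eq:trans}, or $\theta=3\pi/2$, where it is the Morse--Smale property of
$Z'$.

Take two copies of a large sublevel set of the Lyapunov function, carrying $Y$
and $-Y$ respectively, and glue them by a generic diffeomorphism of their
boundaries. The result is a closed manifold with a Morse--Smale gradient-like
field. By Theorem~\ref{thm:AM} its stable manifolds form a CW decomposition. The
compact set $K'$ in the first copy is a union of open cells, so it is a
subcomplex. Each of its cells lies in $\{\theta=0\}$ or in $\{0<\theta<2\pi\}$,
and is therefore embedded smoothly by $\Xi$.
\end{proof}

\begin{rem}
Every fiber of $\theta\circ\Xi^{-1}$ is Weinstein. Along $\Xi(L\times\{0\})$,
however, this map is only known to be continuous, so the construction does not
produce a smooth Weinstein homotopy.
\end{rem}

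\section{Liouville pages}\label{sec:L}

For a general page we start with any chart and improve it infinitely many times.
Given a chart $\Psi$ with skeleton $K$, put
\[
T_R=M\setminus\Psi(\{r\le R\}),\qquad R\ge0 .
\]
These open sets form a neighborhood basis of $K$. If $g$ is a contactomorphism
with compact support in $T_R$, then $g\circ\Psi$ is a chart which agrees with
$\Psi$ on $\{r\le R\}$ and has skeleton $g(K)$.

\subsection{Engulfing isotropic submanifolds}

\begin{lem}\label{lem:conn}
The pair $(T_R,T_R\setminus K)$ is $c$-connected but not $(c+1)$-connected.
\end{lem}

\begin{proof}
Reparameterizing $r$ reduces us to $T_0=M\setminus B$. The set $T_0\setminus K$
deformation retracts to $\Psi(\{0<r\le\epsilon\})$. For small $\epsilon$, the map
$\pi$ fibers the pair $(T_0,\Psi(\{0<r\le\epsilon\}))$ over $S^1$, with fiber
homotopy equivalent to $(\Sigma,B)$. Passing to the infinite cyclic cover shows
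that the two pairs have the same connectivity.
\end{proof}

Put $m=\min(c,n-1)$, so that $2n-m=\max(k,n)+1$.

\begin{lem}\label{lem:engulf}
Let $D\subset M$ be a compact isotropic submanifold with $\dim D\le m$ and
$\partial D\cap K=\emptyset$. For every $R$ there is a contactomorphism $g$ with
compact support in $T_R$ such that $g(K)\cap D=\emptyset$.
\end{lem}

\begin{proof}
Choose a compact codimension zero submanifold $D_0\subset T_R\cap\Int D$ which
contains $D\cap K$ in its interior. All homotopies below are fixed near
$\partial D_0$. By Lemma~\ref{lem:conn}, the inclusion $D_0\to T_R$ is homotopic
to a map into $T_R\setminus K$. Lift this to a homotopy of formal isotropic
immersions. Apply the first part of Theorem~\ref{thm:Gr} in $T_R\setminus K$, and
then the second part in $T_R$. This gives a homotopy of isotropic immersions
$D_0\to T_R$ from the inclusion to a map missing $K$. Extend it by the inclusion
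on $D\setminus D_0$.

Contact Hamiltonians can move a small piece of an isotropic immersion in any
direction, and $2\dim D+1<2n+1$. So a small perturbation over $\Int D_0$ removes
all double points from this one-parameter family; compare
\cite[Section 7.3]{CE}. The isotropic isotopy extension theorem
\cite[Theorem 2.6.2]{Ge} now gives a contact isotopy which is supported near the
moving part, hence in $T_R$, and which moves $D$ off $K$. Let $g$ be the inverse
of its final map.
\end{proof}

\subsection{Compressing the skeleton}

The next lemma combines Theorem~\ref{thm:HH} with standard facts about
gradient-like contact vector fields \cite{EG,Sa}, whose proofs we recall.

\begin{lem}\label{lem:flow}
For every $R$ there are a compact domain $N\subset T_R$ with $K\subset\Int N$ and
a contact vector field $X$ with compact support in $T_R$, such that $X$ points
into $N$ along $\partial N$ and is gradient-like on $N$. They can be chosen so
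that the following hold for every zero $p\in N$ with $\ind p\le n$.
\begin{enumerate}
\item The stable manifold $W^s(p)$ in $N$ is isotropic.
\item No orbit runs to $p$ from another zero $q\in N$ with $\ind q\ge\ind p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:HH}, approximate $\Psi(\{r=R+1\})$ by a Weinstein convex
hypersurface, and let $N$ be the side containing $K$. Let $X$ be the negative of
the vector field given by the same theorem. Extend it by cutting off its
Hamiltonian $H=\alpha(X)$ outside $N$. We work in $N$ from now on.

Write $\mathcal L_X\alpha=\mu\alpha$. At a zero $p$ the linearization acts on
$T_pM/\xi_p$ by $\mu(p)$, so $\mu(p)\ne0$. If $\mu(p)>0$, then along $W^s(p)$ the
flow eventually expands $\alpha$ while it contracts $TW^s(p)$. So $W^s(p)$ is
isotropic and $\ind p\le n$. If $\mu(p)<0$, then in the same way $W^u(p)$ is
isotropic and $\ind p\ge n+1$. This proves (1).

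We arrange (2) by a perturbation. Since $dH=\mu\alpha-\iota_Xd\alpha$, the set
$\Gamma=H^{-1}(0)$ is a smooth invariant hypersurface. It contains every
invariant isotropic submanifold, and it is tangent to $\xi$ at the zeros. If
$\ind q\le n$, then $W^u(q)$ is transverse to $\Gamma$ at $q$, hence everywhere,
and $\dim(W^u(q)\cap\Gamma)=2n-\ind q$. If $\ind q>n$, then $W^u(q)\subset\Gamma$
has dimension at most $n$. Let $S$ be a regular level of the Lyapunov function
just below $p$. For $q$ as in (2), it follows that the traces of $W^s(p)$ and
$W^u(q)$ in the $(2n-1)$-manifold $\Gamma\cap S$ have dimensions adding up to at
most $2n-2$.

Identify a thin collar of $S$ with $S\times[0,\delta]\subset S\times\rr_u$, so
that $X=\partial_u$, and use a $u$-invariant contact form there. A function $G$
on $S$ is the Hamiltonian of a contact field $X_G$ which commutes with $X$ and is
therefore tangent to $\Gamma$. At $y\in\Gamma$, the vector $X_G(y)$ corresponds
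bijectively to the pair $(G(y),dG|_{\xi_y})$, and the only constraint on this
pair is $dG(X)=0$. Hence the fields $X_G$ span $T_y\Gamma$. By Sard's theorem
there is an arbitrarily small $G$ for which the time-one flow of $X_G$, projected
to $S$, moves the traces of all these $W^u(q)$ off that of $W^s(p)$.

Let $\chi(u)$ equal $0$ for $u\le\delta/3$ and $1$ for $u\ge2\delta/3$. On the
collar, replace $X$ by its pushforward under the time-one flow of the Hamiltonian
$\chi G$. For small $G$ the new field agrees with $X$ near both ends of the
collar and has the same Lyapunov function. It satisfies (2) at $p$. Do this at
each critical level in increasing order, treating zeros on one level together.
Later changes do not affect orbits between lower zeros.
\end{proof}

For $0\le j\le n$, define subsets of $N$ by
\[
\Lambda_j=\bigcup_{\ind p\le j}W^s(p),\qquad P_j=\bigcup_{\ind p>j}W^u(p).
\]
The second is a finite union of submanifolds of dimension at most $2n-j$.

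\begin{lem}\label{lem:compress}
The sets $\Lambda_j$ and $P_j$ are compact. The forward flow of $X$ eventually
carries any compact set $A\subset N\setminus\Lambda_j$ into any neighborhood of
$P_j$.
\end{lem}

\begin{proof}
Any sequence of orbit segments has a subsequence converging to a possibly broken
orbit. By Lemma~\ref{lem:flow}(2), once a broken orbit has met a zero of index
greater than $j$, all its later zeros have index greater than $j$. This gives
compactness. Now let $y$ be a limit of endpoints of segments which start in $A$
and whose durations tend to infinity. A broken orbit runs from $A$ to $y$ and
meets at least one zero. Its first zero has index greater than $j$, because $A$
misses $\Lambda_j$. The same is then true of its last zero, so $y\in P_j$.
\end{proof}

We can now prove the general existence result.

\begin{thmL}
Every supporting open book has a skeleton of Hausdorff dimension at most
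$d=\max(k,n)+1$.
\end{thmL}

\begin{proof}
Let $\Psi$ be a chart, and let $R>0$ and $0<\eta\le1$. We claim that $\Psi$ can
be changed outside $\{r\le R\}$ so that its skeleton is covered by finitely many
open balls $O_i$ with
\begin{equation}\label{eq:cover}
\sum_i(\operatorname{diam}O_i)^{d+\eta}<\eta .
\end{equation}
Take $N$ and $X$ from Lemma~\ref{lem:flow}. We first move the skeleton off
$\Lambda_m$, treating one stable manifold $W^s(p)$ at a time in order of
increasing index. By Lemma~\ref{lem:flow}(2), the union of those already treated
is compact and contains $\overline{W^s(p)}\setminus W^s(p)$. Choose $R'$ so that,
for the current chart, $\overline{T_{R'}}$ lies in $\Int N$ and misses this
union. Then $W^s(p)\cap\overline{T_{R'}}$ is compact, so it lies in the interior
of a compact codimension zero submanifold $D\subset W^s(p)$.
Lemma~\ref{lem:engulf} moves the skeleton off $D$ within $T_{R'}$. The new
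skeleton misses $W^s(p)$ and all the earlier stable manifolds.

The skeleton now lies in $N\setminus\Lambda_m$. The compact set $P_m$ has
Hausdorff dimension at most $2n-m=d$, so it has a cover satisfying
\eqref{eq:cover}. By Lemma~\ref{lem:compress}, the flow of $X$ carries the
skeleton into the union of this cover. All the maps used have compact support in
$T_R$, so the claim is proved.

Start with a chart $\Psi_0$ from Corollary~\ref{cor:exists} and with $R_0=1$.
Given $\Psi_{j-1}$ and $R_{j-1}$, apply the claim with $R=R_{j-1}$ and $\eta=1/j$
to obtain $\Psi_j$. Then choose $R_j>R_{j-1}+1$ so that the balls in
\eqref{eq:cover} cover $M\setminus\Psi_j(\{r\le R_j\})$. The sequence $\Psi_j$ is
eventually constant on each compact set. Its limit is therefore an injective
local contactomorphism, and hence a chart. The skeleton of the limit lies in
$M\setminus\Psi_j(\{r\le R_j\})$ for every $j$. So it has covers satisfying
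\eqref{eq:cover} with $\eta$ arbitrarily small, and its Hausdorff dimension is at
most $d$.
\end{proof}

\section{Bounding the dimension from below}\label{sec:S}

Both lower bounds start from the same general position statement.

\begin{lem}\label{lem:gp}
Let $K\subset M$ be compact with $\Hm^d(K)=0$, where $d$ is a positive integer.
Let $e:S\to M$ be a smooth map with $\dim S\le2n+1-d$. Then there is a contact
isotopy, supported in any given neighborhood of $K$, which moves $e(S)$ off $K$.
\end{lem}

\begin{proof}
Composing the flows of finitely many contact vector fields supported in the given
neighborhood, we obtain contactomorphisms $g_v$, for small $v\in\rr^q$, such that
$g_0=\mathrm{id}$ and $v\mapsto g_v(y)$ is a submersion for all $y$ near $K$. The
set $\{(v,z):g_v(e(z))\in K\}$ is then locally a product of a piece of $K$ with a
Euclidean space of dimension at most $q-d$. It has zero $\Hm^q$ measure, and so
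does its projection to $\rr^q$. Choose $v$ outside this projection.
\end{proof}

\begin{thmS}
Every skeleton $K$ satisfies $\Hm^{k+1}(K)>0$. If $SH(\Sigma)\ne0$, then also
$\Hm^{n+1}(K)>0$.
\end{thmS}

\begin{proof}
Suppose that $\Hm^{k+1}(K)=0$. Consider a disc in $T_0$ of dimension at most
$2n-k=c+1$ whose boundary misses $K$. By Lemma~\ref{lem:gp} it can be moved off
$K$ relative to its boundary. This contradicts Lemma~\ref{lem:conn}.

Now suppose that $\Hm^{n+1}(K)=0$. We show in three steps that $SH(\Sigma)=0$.

\textbf{Step 1: displacing the skeleton.}
Take $N$ and $X$ from Lemma~\ref{lem:flow}. The set $\Lambda_n\cup P_n$ is a
finite union of submanifolds of dimension at most $n$. By Lemma~\ref{lem:gp} we
may change the chart inside $\Int N$ so that $K$ misses it. By
Lemma~\ref{lem:compress}, the flow of $X$ for a long time is then a
contactomorphism $g$ with $g(K)\cap K=\emptyset$. Hence $g(T_R)\cap T_R=\emptyset$
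for all large $R$. Note that $X$ has compact support in $M\setminus B$.

\textbf{Step 2: displacing the core of a page.}
We pass to the infinite cyclic cover $(\hS\times\rr,\ker(\lambda+dt))$ of
$M\setminus B=M_1$. In the coordinates $s=-2\log r$ and $t=\theta$, the chart
lifts to a contact embedding
\[
\widetilde\Psi:\big(\rr_s\times B\times\rr_t,\ \ker(e^s\beta+dt)\big)\to\hS\times\rr .
\]
By the uniqueness in Lemma~\ref{lem:germ}, we may take $\widetilde\Psi$ to be the
standard inclusion on $\{s\ge s_0\}$ for some $s_0$. Choose $R$ as in Step 1 with
$s_1=-2\log R<s_0$, and let $E=\widetilde\Psi(\{s\ge s_1\})$. The complement of
$E$ is the preimage of $T_R$. Lifting the flow of $X$ thus gives a
contactomorphism $\tilde g$ which maps the complement of $E$ into $E$.

Let $\chi(s)$ equal $1$ for $s\ge s_1$ and $0$ for $s\le s_1-1$. On the source of
$\widetilde\Psi$, the Hamiltonian $t\chi(s)$ generates the contact vector field
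\[
\chi\,\partial_s+t\chi'e^{-s}R_\beta+t(\chi-\chi')\,\partial_t .
\]
This field is complete, because $\dot s$ is bounded, $\dot t$ is linear in $t$
with bounded coefficient, and $B$ is compact. The set
$\widetilde\Psi(\{s\ge s_1-1\})$ is closed, so the pushforward of this field
extends by zero to a complete contact field on $\hS\times\rr$. Let $\Theta$ be
its flow for time $s_0-s_1$. Then $\Theta(E)$ is the standard set $\{s\ge s_0\}$,
which misses $L\times\rr$.

The map $\Theta\tilde g\Theta^{-1}$ is contact isotopic to the identity and sends
the complement of $\Theta(E)$ into $\Theta(E)$. In particular it displaces
$L\times\rr$ from itself. Cutting off the isotopy outside the trace of
$L\times\{0\}$, we obtain a compactly supported contact isotopy $j_\tau$ of
$\hS\times\rr$ with
\begin{equation}\label{eq:disp}
j_1(L\times\{0\})\cap(L\times\rr)=\emptyset .
\end{equation}

\textbf{Step 3: displacing the core of $\hS\times T^*S^1$.}
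Let $\mathbb H=\{(t,y):y>0\}$. The map $(x,t,y)\mapsto(\Phi^{\log y}(x),t,y)$
identifies the symplectization $(\hS\times\mathbb H,\ y(\lambda+dt))$ with
$(\hS\times\mathbb H,\ \lambda+y\,dt)$, and it preserves each set
$L\times\{(t,y)\}$. So $j_\tau$ lifts to a Hamiltonian isotopy $J_\tau$ of the
latter manifold, and by \eqref{eq:disp}
\begin{equation}\label{eq:disp2}
J_1(L\times\{t=0\})\cap(L\times\mathbb H)=\emptyset .
\end{equation}
Since $j_\tau$ has compact support, there are constants $t_0>0$ and $C>1$ such
that $J_\tau$ is supported in $\{|t|<t_0\}$ and changes $y$ along each trajectory
by a factor of at most $C$. Multiply its Hamiltonian by a compactly supported
function of $y\in(0,\infty)$ which equals $1$ near $[1/C,C]$. The new isotopy has
compact support. Each of its trajectories ending on $\{y=1\}$ is a trajectory of
$J_\tau$ and starts in $\{1/C\le y\le C\}$.

Regard the cylinder $A=(\rr/6t_0\zz)_t\times\rr_y$, with Liouville form
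$(y-1)\,dt$, as $T^*S^1$. Its core is $\gamma_0=\{y=1\}$. Let $J$ be the
Hamiltonian diffeomorphism of $\hS\times A$ given by two disjointly supported
copies of the cut-off isotopy, centered at $t=0$ and $t=3t_0$. Choose an
essential embedded circle $\gamma_1\subset A$ which meets the strip
$\{1/C\le y\le C\}$ exactly in the two segments $t=0$ and $t=3t_0$. By adjusting
its arcs above and below the strip, arrange that $\int_{\gamma_1}(y-1)\,dt=0$.
Then $\gamma_1$ is Hamiltonian isotopic to $\gamma_0$, so a compactly supported
Hamiltonian isotopy of $\hS\times A$ carries $L\times\gamma_0$ to
$L\times\gamma_1$.

If $z\in L\times\gamma_1$ and $J(z)$ lies on $\{y=1\}$, then $z$ lies over one of
the two segments, and \eqref{eq:disp2} shows that $J(z)\notin L\times\gamma_0$.
Thus the core $L\times\gamma_0$ of $\hS\times T^*S^1$ is displaceable, and
$SH(\Sigma)=0$ by Theorem~\ref{thm:SH}.
\end{proof}

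\end{document}
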